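# The explicit formula for the Calogero–Moser derivative NLS as a remainder theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Sun (arXiv:2610.00955) proved an explicit formula for solutions of the focusing Calogero–Moser derivative NLS in the Hardy–Zhidkov space $\mathcal Z^2_+$. We give a short proof. The formula says that $u(t,z)$ is the remainder when $u(0)$ is divided by $x-z+2tL_{u(0)}$. We show, using the Leibniz rule and the dilation invariance of the Hardy space, that the remainder of $u(s)$ on division by $x-z+2(t-s)L_{u(s)}$ does not depend on $s$. The proof needs no Lax propagator, commutator estimate, regularization or well-posedness theory. We also give short proofs of Sun's two other main theorems, on dark multi-solitons.

## 1. Introduction

### Notation

Write $\hat f(\xi)=\int e^{-ix\xi}f\,dx$, $\langle f,g\rangle=\int f\bar g\,dx$, $f'=\partial_xf$ and $D=-i\partial_x$. A subscript $\pm$ on a function space means that the Fourier transform is supported in $\pm[0,\infty)$. Let $\Pi:L^2\to L^2_+$ be the orthogonal projection, and put
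$$\mathcal Z=\mathcal Z^2_+=\{w\in L^\infty_+:\ w'\in H^1\},\qquad \|w\|_{\mathcal Z}=\|w\|_{L^\infty}+\|w'\|_{H^1}.$$
A *solution* is a map $u\in C((T^-,T^+);\mathcal Z)$, with $T^-<0<T^+$, that satisfies
$$\partial_tu=iu''+2u\,\Pi\big((|u|^2)'\big)\tag{1}$$
in the sense of distributions.

For $w\in L^2_++L^\infty_+$ and $z$ in the upper half-plane $\mathbb C_+$, let $w(z)$ be the Poisson integral of $w$, and put
$$\Delta_zw=\frac{w-w(z)}{x-z}.$$
Let $T_af=\Pi(af)$. For $u\in L^\infty_+$ put
$$A_uf=T_uT_{\bar u}f=u\,\Pi(\bar uf),\qquad L_u=D-A_u .$$
On $L^2_+$, the operator $A_u$ is bounded and self-adjoint, so $L_u$ is self-adjoint with domain $H^1_+$.

Define $G$ by $\widehat{Gf}=i\partial_\xi\hat f$ on $(0,\infty)$, with $\operatorname{Dom}G=\{f\in L^2_+:\hat f|_{(0,\infty)}\in H^1(0,\infty)\}$. Finally, put
$$E_t=e^{it\partial_x^2},\qquad G_t=E_{-t}GE_t,\qquad I_+f=\hat f(0^+),\qquad \ell=\frac{1}{2\pi i}I_+ .$$

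### The theorems

Theorems A, B and C below are Theorems 1, 2 and 3 of Sun [9].

**Theorem A (explicit formula).** *Let $u$ be a solution with $u(0)=u_0$. For all $t\in(T^-,T^+)$ and $z\in\mathbb C_+$,*
$$u(t,z)=(E_tu_0)(z)+\frac{t}{\pi i}\,I_+\big(G_t-2tA_{u_0}-z\big)^{-1}A_{u_0}E_{-t}\Delta_zE_tu_0 .\tag{2}$$
*In particular, a solution is determined by its initial value.*

Fix $N\ge1$. Call a polynomial $Q$ *admissible* if it is monic of degree $N$ and its zeros lie in the lower half-plane $\mathbb C_-$. The set $\mathcal U_N$ of *dark $N$-solitons* consists of the functions $P/Q$, where $Q$ is admissible and $P$ is a polynomial with
$$|P|^2-|Q|^2=i(\bar QQ'-Q\bar Q')\quad\text{on }\mathbb R.\tag{3}$$

**Theorem B (spectral characterization).** *Let $u=e^{i\alpha}+v$ with $\alpha\in\mathbb R$ and $v\in H^1_+$. Let $\mathscr H$ be the closed span of the eigenvectors of $L_u$. The following are equivalent.*

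- (a) $u\in\mathcal U_N$.
- (b) $\dim\mathscr H=N$, $v\in\mathscr H\subset\operatorname{Dom}G$, *and* $G\mathscr H\subset\mathscr H$.
- (c) $\dim\mathscr H=N$, $v\in\mathscr H\cap\operatorname{Dom}G$, $Gv\in\mathscr H$, *and $-1$ is not an eigenvalue of $L_u$.*

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\Omega_N$ be the set of $\lambda\in(\mathbb R\setminus[-1,0])^N$ with $\lambda_1<\dots<\lambda_N$.

**Theorem C (action–angle variables).** *For $u\in\mathcal U_N$, the operator $L_u$ has exactly $N$ eigenvalues $\lambda_1<\dots<\lambda_N$, all simple. Let $\phi_j$ be corresponding eigenvectors, and put*
$$e^{i\alpha}=u(\infty),\qquad\gamma_j=\operatorname{Re}\langle G\phi_j,\phi_j\rangle/\|\phi_j\|^2 .$$
*Then $u\mapsto(\alpha,\lambda,\gamma)$ is a bijection $\mathcal U_N\to\mathbb T\times\Omega_N\times\mathbb R^N$. The coordinates of $e^{i\omega}u$ are $(\alpha+\omega,\lambda,\gamma)$. The solution with initial value $u$ is global, stays in $\mathcal U_N$, and has coordinates $(\alpha,\lambda,\gamma+2t\lambda)$ at time $t$.*

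### Previous proofs

Formula (2) is modelled on Gérard's formula for the Benjamin–Ono equation [4]. The Lax pair of (1) on the Hardy space is due to Gérard and Lenzmann [5]. Killip, Laurens and Vişan [6] proved the formula on a zero background. Chen [2] treated the defocusing equation on a nonzero background. These derivations conjugate $G$ by the unitary propagator of the Lax pair, which also underlies the recent treatment of Benjamin–Ono in [1].

As far as I know, Sun's is the only proof of Theorem A in the stated generality. It has four stages:

1. Construct the propagator for $\mathcal Z^3_+$ solutions and study its action on $H^2_+$.
2. Prove commutator estimates with the shift semigroup, and deduce that the propagator preserves $\operatorname{Dom}G\cap H^2_+$.
3. Multiply $u$ by $(1-i\varepsilon x)^{-1}$ and control the errors as $\varepsilon\to0$.
4. Pass from $\mathcal Z^3_+$ to $\mathcal Z^2_+$ by local well-posedness and persistence of regularity.

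Sun and Zhao [10] later recovered the case $u\in1+H^3_+$ from a flow formula for Jost solutions.

### What is new

The main contribution is the proof of Theorem A in Sections 2 and 3, which removes all four stages. It works directly with the given solution, and consists of one Neumann series and one differentiation. The algebra in that differentiation reflects the Lax equation of [5] and the commutator identity of [6, Lemma 4.6], but neither is assumed.

Sections 4 and 5 prove Theorems B and C within the framework of [5, 8, 9]. In Theorem C, a different normalization of the eigenvectors lets two matrix identities replace the cofactor and integral computations of [9]. The proof of Theorem B also shows that the condition on $-1$ in (c) can be omitted.

No result of the cited papers is used. Besides elementary functional analysis and $H^1\subset L^\infty$, we need only the classical identification of $L^2_+$ and $L^\infty_+$ with the Hardy spaces of $\mathbb C_+$. It has three consequences that we use freely:

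- $L^\infty_\pm\cdot L^2_\pm\subset L^2_\pm$.
- $\Delta_zw\in L^2_+$ for $w\in L^2_++L^\infty_+$.
- A rational function in $L^2$ belongs to $L^2_\pm$ exactly when it has no pole in $\mathbb C_\pm$.

## 2. Division with remainder

For $z\in\mathbb C_+$ and $\tau\in\mathbb R$, put
$$J_\tau=x-z+2\tau D,\qquad R_\tau=E_{-\tau}\Delta_zE_\tau .$$
On tempered distributions we have $E_\tau1=1$ and $E_\tau J_\tau=(x-z)E_\tau$.

For $w\in\mathcal Z$, the function $E_\tau w-w$ is obtained from $w'\in H^1_+$ by the Fourier multiplier $(e^{-i\tau\xi^2}-1)/(i\xi)$. Its modulus is at most $\min(|\tau\xi|,2/|\xi|)$. By dominated convergence, $E_\tau w-w$ is continuous in $\tau$ with values in $H^2_+$, and its derivative in $L^2_+$ is $iE_\tau w''$. In particular, $E_\tau$ is a strongly continuous group on $\mathcal Z$.

Since $1/(x-z)\in L^2_-$, we have
$$\Delta_zw=\Pi\Big(\frac{w}{x-z}\Big).\tag{4}$$
Thus $\Delta_z:\mathcal Z\to H^2_+$ is bounded. Moreover, the norms of $\Delta_z$ on $L^2_+$ and on $H^2_+$ are $O(1/\operatorname{Im}z)$ for $\operatorname{Im}z\ge1$.

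**Lemma 1.** *For $w\in\mathcal Z+L^2_+$ there is exactly one pair $(f,c)\in L^2_+\times\mathbb C$ with $w=J_\tau f+c$. It is $f=R_\tau w$, $c=(E_\tau w)(z)$.*

*Proof.* Applying $E_\tau$ reduces the claim to $\tau=0$. Then existence is the definition of $\Delta_z$, and uniqueness holds because $1/(x-z)\notin L^2_+$. ∎

We recall a known description of $G_\tau$ (compare [3, §2]). For $k\in L^2_+$ and $c\in\mathbb C$,
$$(x+2\tau D)k+c\in L^2_+\iff k\in\operatorname{Dom}G_\tau\ \text{ and }\ c=\ell(k),\tag{5}$$
and in that case $(x+2\tau D)k+c=G_\tau k$.

To see this, first let $\tau=0$. The Fourier transform of $xk+c$ is $i\partial_\xi\hat k+2\pi c\,\delta_0$. It can belong to $L^2$ only if $k\in\operatorname{Dom}G$, and then it equals $\widehat{Gk}+(iI_+k+2\pi c)\delta_0$. This proves the case $\tau=0$. For general $\tau$, conjugate by $E_\tau$, which preserves constants and $I_+$.

By (5) and Lemma 1, $R_\tau=(G_\tau-z)^{-1}$ on $L^2_+$. Integration by parts in $\xi$ gives
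$$\operatorname{Im}\langle G_\tau k,k\rangle=-\pi|\ell(k)|^2,\qquad k\in\operatorname{Dom}G_\tau.\tag{6}$$

The next lemma identifies the right side of (2) as a remainder. It does not involve equation (1).

**Lemma 2.** *Let $u_0\in\mathcal Z$, $t\in\mathbb R$ and $z\in\mathbb C_+$. There is exactly one pair $(f,c)\in L^2_+\times\mathbb C$ such that, as distributions,*
$$u_0=(x-z+2tL_{u_0})f+c.\tag{7}$$
*The remainder $c$ equals the right side of (2), and it is holomorphic in $z\in\mathbb C_+$.*

*Proof.* Put $A=A_{u_0}$ and $B=G_t-2tA$. For large $\operatorname{Im}z$, the operator $B-z$ is invertible by a Neumann series. By (6), $\|(B-z)k\|\ge\operatorname{Im}z\,\|k\|$. So whenever $z\in\mathbb C_+$ lies in the resolvent set of $B$, so does the open disc of radius $\operatorname{Im}z$ about $z$. Hence the resolvent set contains $\mathbb C_+$.

By Lemma 1, $u_0=J_tf_0+c_0$ with $f_0=R_tu_0$ and $c_0=(E_tu_0)(z)$. In terms of $k=f-f_0$, equation (7) reads
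$$J_tk+(c-c_0)=2tA(k+f_0).$$
By (5), this is equivalent to
$$k\in\operatorname{Dom}G_t,\qquad (B-z)k=2tAf_0,\qquad c=c_0+\ell(k).$$
So the pair exists and is unique, and $c=c_0+2t\,\ell\big((B-z)^{-1}Af_0\big)$. This is the right side of (2). It is holomorphic because $f_0$ is holomorphic in $z$ by (4), and $\ell$ is continuous in the graph norm by (6). ∎

**Lemma 3.** *If $F\in H^2$ and $(J_\tau F)'\in L^2$, then $(J_\tau\Pi F)'=\Pi\big((J_\tau F)'\big)$.*

*Proof.* We have $(J_\tau F)'=(xF)'-zF'-2i\tau F''$, and $\Pi$ commutes with derivatives. So $F_1=(xF)'$ belongs to $L^2$, and it suffices to show that $(x\Pi F)'=\Pi F_1$. For $a>0$,
$$aF(a\,\cdot)-F=\int_1^aF_1(b\,\cdot)\,db\quad\text{in }L^2 .$$
Since $\Pi$ commutes with dilations, the same identity holds for $\Pi F$ and $\Pi F_1$. Differentiate it at $a=1$ in the sense of distributions. ∎

## 3. Proof of Theorem A

The case $t=0$ is trivial, so fix $t\ne0$. Let $s$ range over the closed interval $\Sigma$ between $0$ and $t$, and write
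$$\tau=t-s,\quad u=u(s),\quad A=A_{u(s)},\quad J=J_\tau,\quad R=R_\tau,\quad S=\partial_s-i\partial_x^2 .$$

### Step 1. Divide at every intermediate time

Consider the Banach spaces
$$\begin{aligned}\mathcal X&=\{f\in C(\Sigma;H^2_+):\ \partial_sf\in C(\Sigma;L^2_+)\},\\ \mathcal Y&=\{w\in C(\Sigma;\mathcal Z):\ \partial_sw\in C(\Sigma;L^2_+)\}.\end{aligned}$$
We have $\mathcal X\subset\mathcal Y$, and $u\in\mathcal Y$ by (1).

The maps $w\mapsto E_{\pm\tau}w$ are bounded on both spaces, because $\partial_s(E_{\pm\tau}w)=E_{\pm\tau}(\partial_sw\mp iw'')$. By (4), $R$ therefore maps $\mathcal Y$ into $\mathcal X$ and has norm $O(1/\operatorname{Im}z)$ on $\mathcal X$. The map $f\mapsto2\tau Af$ is bounded on $\mathcal X$, by the Leibniz rule and $H^1\subset L^\infty$.

Take $\operatorname{Im}z$ so large that $2\tau RA$ has norm at most $1/2$ on $\mathcal X$, and also on $L^2_+$ for each fixed $s$. A Neumann series gives $f\in\mathcal X$ with $f=R(u+2\tau Af)$. By Lemma 1,
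$$Jf+c=u+2\tau Af,\qquad c(s)=\big(E_\tau(u+2\tau Af)\big)(z).\tag{8}$$
The function $c$ is $C^1$, since $E_\tau(u+2\tau Af)\in\mathcal Y$.

At $s=t$ we have $\tau=0$, so $c(t)=u(t,z)$. At $s=0$, equation (8) is (7), so $c(0)$ is the right side of (2). Both sides of (2) are holomorphic in $\mathbb C_+$. **It therefore suffices to show that $\dot c=\partial_sc$ vanishes** for $z$ as above.

### Step 2. The remainder is constant

Put
$$p=\Pi\big((|u|^2)'\big),\qquad g=\Pi(\bar uf),\qquad h=1+2\tau g,\qquad \psi=Sf-2ug' .$$
Then $g\in\mathcal X$, and for each $s$ we have $p\in H^1_+$ and $\psi\in L^2_+$. Since $|u|^2$ is real, $(|u|^2)'=p+\bar p$. Equations (1) and (8) become
$$Su=2up,\qquad S\bar u=2\bar u\bar p-2i\bar u'',\qquad Jf+c=uh .$$

We use the elementary rules
$$SJ=JS,\qquad S(ab)=(Sa)b+a\,Sb-2ia'b',\qquad J(ab)=a\,Jb-2i\tau a'b .$$
Every term in the three computations below is a continuous function of $s$ with values in tempered distributions.

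First, apply $S$ to $Jf+c=uh$, and compute $J(2ug')$ using $Jg'=(Jg)'-g$:
$$\begin{aligned}JSf+\dot c&=2u\,\big(ph+\tau Sg-g\big)-4i\tau u'g',\\ J(2ug')&=2u\,\big((Jg)'-g\big)-4i\tau u'g' .\end{aligned}$$
Subtracting gives
$$J\psi+\dot c=2u\,\big[\,ph+\tau Sg-(Jg)'\,\big].\tag{9}$$

Second, we have
$$J(\bar uf)=|u|^2h-c\bar u-2i\tau\bar u'f .$$
Its derivative is $(p+\bar p)h+2\tau|u|^2g'-c\bar u'-2i\tau(\bar u'f)'$, which belongs to $L^2$. Apply Lemma 3 to $F=\bar uf$. Since $\Pi(ph)=ph$ and $\Pi\bar p=\Pi\bar u'=0$, we obtain
$$(Jg)'=ph+2\tau\,\Pi\big[\,|u|^2g'+\bar pg-i(\bar u'f)'\,\big].\tag{10}$$

Third, we have
$$S(\bar uf)=\bar u\,Sf+2\bar p\,\bar uf-2i(\bar u'f)' .$$
Also $\Pi(\bar p\,\bar uf)=\Pi(\bar pg)$, because $\bar p\,L^2_-\subset L^2_-$. Hence
$$Sg=\Pi(\bar u\,Sf)+2\,\Pi\big[\,\bar pg-i(\bar u'f)'\,\big].\tag{11}$$

By (10) and (11), the bracket in (9) equals $\tau\Pi(\bar u\,Sf-2|u|^2g')=\tau\Pi(\bar u\psi)$. Thus
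$$J\psi+\dot c=2\tau A\psi .$$
For each $s$, Lemma 1 now gives $\psi=2\tau RA\psi$. The operator $2\tau RA$ has norm at most $1/2$ on $L^2_+$, so $\psi=0$. Therefore $\dot c=0$, and Theorem A is proved. ∎

*Remark.* Replacing $\bar u$ by $-\bar u$ throughout, and hence $|u|^2$ by $-|u|^2$, proves the defocusing formula, which is (2) with $-A_{u_0}$ in place of $A_{u_0}$.

## 4. Proof of Theorem B

For admissible $Q$, put
$$K_Q=\{q/Q:\ q\text{ a polynomial of degree}<N\}\subset H^1_+ .$$
By (5), $K_Q$ is a $G$-invariant subspace of $\operatorname{Dom}G$, on which $\ell(f)=-\lim_{x\to\infty}xf(x)$. Comparing leading terms in (3) shows that $P/Q\in\mathcal U_N$ implies $P/Q\in e^{i\alpha}+K_Q$ for some real $\alpha$.

Multiplying $u$ by a unimodular constant changes neither $L_u$ nor conditions (a)–(c). So we assume $u=1+v$ with $v\in H^1_+$, and write $L=L_u$.

The first lemma is the inner-function argument of [8, 9].

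**Lemma 4.** *Let $Q$ be admissible, $v\in K_Q$ and $P=uQ$. Then (3) holds if and only if $LK_Q\subset K_Q$. In that case $\mathscr H=K_Q$.*

*Proof.* The function $\theta=\bar Q/Q$ is a Blaschke product of degree $N$, so $\theta L^2_+$ has codimension $N$ in $L^2_+$. Since $\bar\theta K_Q\subset L^2_-$, we have the orthogonal decomposition $L^2_+=K_Q\oplus\theta L^2_+$.

Because $\bar u\theta=\bar P/Q\in L^\infty_+$, every $k\in H^1_+$ satisfies
$$L(\theta k)=\theta\,(Dk-k+mk),\qquad m=\frac{D\theta}{\theta}+1-|u|^2 .$$
The function $m$ is rational, is real and bounded on $\mathbb R$, and vanishes at infinity. Identity (3) says exactly that $m=0$.

By the symmetry of $L$, the inclusion $LK_Q\subset K_Q$ is equivalent to $L(\theta H^1_+)\subset\theta L^2_+$, that is, to $mH^1_+\subset L^2_+$. This holds if $m=0$. Conversely, if it holds, taking $k=1/(x+i)$ shows that $m$ has no pole in $\mathbb C_+$. Being real, $m$ then has no pole at all, so $m=0$.

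If $m=0$, then $L$ is diagonalizable on $K_Q$. On $\theta L^2_+$ it is unitarily equivalent to $D-1$, which has no eigenvector. Hence $\mathscr H=K_Q$. ∎

**Lemma 5.** *Let $f\in H^1_+\cap\operatorname{Dom}G$ with $Gf\in H^1_+$. Then $Lf\in\operatorname{Dom}G$, and*
$$GLf-LGf=if-\ell(Lf)\,v,\qquad \langle f,v\rangle=-2\pi i\,\ell(Lf+f).\tag{12}$$

*Proof.* The operators $T_{\bar u}$ and $(G-z)^{-1}=T_{1/(x-z)}$ commute, because their adjoints are the multiplications by $u$ and by $1/(x-\bar z)$. So $g=T_{\bar u}f$ lies in $\operatorname{Dom}G$, and $xg=T_{\bar u}Gf-\ell(g)$. Also $xDf=DGf+if$. Hence
$$xLf=xDf-u\,xg=LGf+if+\ell(g)v+\ell(g).$$
By (5), $Lf\in\operatorname{Dom}G$, $\ell(Lf)=-\ell(g)$, and the first identity holds.

Since $g=f+\Pi(\bar vf)$ and $\bar vf\in L^1$, we have $\ell(g)=\ell(f)+\langle f,v\rangle/(2\pi i)$. This gives the second identity. ∎

The next proof is the shift argument of Sun and Zhao [10, §2], with their weighted hypothesis on $v$ replaced by $v\in\operatorname{Dom}G$.

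**Lemma 6.** *If $v\in\operatorname{Dom}G$, then no eigenvector of $L$ is orthogonal to $v$.*

*Proof.* Suppose $L\phi=\mu\phi$ with $\mu$ real, and $\langle\phi,v\rangle=0$. Put $F=\bar u\phi$. For $\eta>0$, symmetry gives $\langle L(e^{i\eta x}\phi)-e^{i\eta x}L\phi,\phi\rangle=0$. Written out, this is
$$\eta\,\langle e^{i\eta x}\phi,\phi\rangle=\big\langle\Pi(e^{i\eta x}F)-e^{i\eta x}\Pi F,\,F\big\rangle=\frac1{2\pi}\int_0^\eta\hat F(\xi-\eta)\,\overline{\hat F(\xi)}\,d\xi .\tag{13}$$
Since $F=\phi+\bar v\phi$ and $\langle\phi,v\rangle=0$, for $\sigma>0$ we have
$$\hat F(-\sigma)=\frac1{2\pi}\int_0^\infty\hat\phi(\xi)\,\overline{\big(\hat v(\xi+\sigma)-\hat v(\xi)\big)}\,d\xi .$$
Thus $|\hat F(-\sigma)|\le\sigma\|\phi\|\,\|Gv\|$. By Cauchy–Schwarz, the right side of (13) is $O(\eta^{3/2})$. Dividing by $\eta$ and letting $\eta\to0$ gives $\phi=0$. ∎

We now prove the theorem. When $\mathscr H$ is finite-dimensional, it is an $L$-invariant subspace of $H^1_+$.

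**(a) ⇒ (c).** By Lemma 4, $\mathscr H=K_Q$. This space has dimension $N$, contains $v$, and is $G$-invariant. An eigenvector with eigenvalue $-1$ would be orthogonal to $v$ by (12), contrary to Lemma 6.

**(c) ⇒ (b).** Let $V=\{f\in\mathscr H\cap\operatorname{Dom}G:\ Gf\in\mathscr H\}$. It contains $v$, and it is $L$-invariant by Lemma 5. Its orthogonal complement in $\mathscr H$ is therefore $L$-invariant and orthogonal to $v$. By Lemma 6 this complement contains no eigenvector, so it is zero. Thus $V=\mathscr H$, which gives (b). The condition on $-1$ was not used.

**(b) ⇒ (a).** Let $G_{\mathscr H}=G|_{\mathscr H}$ and $Q(x)=\det(x-G_{\mathscr H})$. By (5), an eigenvector of $G_{\mathscr H}$ with eigenvalue $\zeta$ is a multiple of $1/(x-\zeta)$. Hence $\zeta\in\mathbb C_-$, and $Q$ is admissible.

Given $f\in\mathscr H$ and $y\in\mathbb R$, put $k=(G_{\mathscr H}-y)^{-1}f$. Then $f(x)=(x-y)k(x)+\ell(k)$. Both sides are continuous, and setting $x=y$ gives
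$$f(y)=\ell\big((G_{\mathscr H}-y)^{-1}f\big).\tag{14}$$
By Cramer's rule, $f\in K_Q$. Comparing dimensions gives $\mathscr H=K_Q$. So $K_Q$ contains $v$ and is $L$-invariant, and Lemma 4 yields (a). ∎

## 5. Proof of Theorem C

The coordinates $\lambda$ and $\gamma$ depend only on $L_u$. Both $L_u$ and equation (1) are invariant under $u\mapsto e^{i\omega}u$. This gives the statement about phases and lets us assume $\alpha=0$.

For $(\lambda,\gamma)\in\Omega_N\times\mathbb R^N$, put
$$\Lambda=\operatorname{diag}(\lambda_j),\qquad\mathbf e=(1,\dots,1)^{T},\qquad\mathbf b=\Lambda^{-1}\mathbf e .$$
Define an $N\times N$ matrix $M$ by
$$M_{kj}=\frac{i}{\lambda_k-\lambda_j}\quad(k\ne j),\qquad M_{jj}=\gamma_j-\frac{i}{2\lambda_j(1+\lambda_j)} .$$
It is diagonally conjugate to the matrix in [9]. For earlier determinantal solutions of (1), see Matsuno [7].

The matrix $(M-M^*)/2i$ is diagonal and negative definite. So the eigenvalues of $M$ lie in $\mathbb C_-$, and $Q(x)=\det(x-M)$ is admissible. Define
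$$u_{\lambda,\gamma}(x)=1+i\,\mathbf b^{T}(M-x)^{-1}\mathbf e\ \in\ 1+K_Q .$$

### Step 1. The map is well defined and injective

Let $u=1+v\in\mathcal U_N$, and let $\phi$ be an eigenvector of $L$ with eigenvalue $\mu$. By Theorem B, (12) applies to $\phi$. Its second identity gives $\langle v,\phi\rangle=2\pi i(1+\mu)\overline{\ell(\phi)}$. Pairing the first identity with $\phi$ then gives an identity of the type introduced by Wu [11]:
$$\|\phi\|^2=2\pi\mu(1+\mu)\,|\ell(\phi)|^2 .$$
Hence $\mu\notin[-1,0]$. Also $\ell$ is injective on each eigenspace, so the eigenvalues are simple. Since $\dim\mathscr H=N$, they form a point $\lambda\in\Omega_N$.

Normalize the eigenvectors by $\ell(\phi_j)=1/\lambda_j$. Then
$$\|\phi_j\|^2=2\pi\,\frac{1+\lambda_j}{\lambda_j},\qquad\langle v,\phi_j\rangle=i\|\phi_j\|^2,\qquad\text{so}\quad v=i\sum_k\phi_k .$$
The first identity in (12) becomes
$$(\lambda_j-L)G\phi_j=-i\sum_{k\ne j}\phi_k .$$
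So the matrix of $G_{\mathscr H}$ in the basis $(\phi_j)$ has off-diagonal entries $i/(\lambda_k-\lambda_j)$. Its diagonal entries $\langle G\phi_j,\phi_j\rangle/\|\phi_j\|^2$ equal $M_{jj}$, by (6) and the definition of $\gamma_j$. This matrix is therefore $M$. Formula (14) with $f=v$ now says that $u=u_{\lambda,\gamma}$, which proves injectivity.

### Step 2. The map is surjective

Take any $(\lambda,\gamma)\in\Omega_N\times\mathbb R^N$. Put $u=u_{\lambda,\gamma}$, $\Gamma=\mathrm{Id}+\Lambda^{-1}$ and $r=(M-x)^{-1}$. Then $r'=r^2$. The entries of $r$ lie in $K_Q\subset L^2_+$, and those of $r^*$ lie in $L^2_-$. Comparing entries shows that
$$\Lambda M-M\Lambda=i(\mathbf e\mathbf e^{T}-\mathrm{Id}),\qquad\Gamma M-M^*\Gamma=-i\,\mathbf b\mathbf b^{T}.$$
Equivalently,
$$r\Lambda=\Lambda r+i\,r(\mathbf e\mathbf e^{T}-\mathrm{Id})r,\qquad -i\,r^*\mathbf b\mathbf b^{T}r=r^*\Gamma-\Gamma r .$$
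Multiply these on the left by $\mathbf b^{T}$ and $\mathbf e^{T}$ respectively. Since $\mathbf b^{T}\Lambda=\mathbf e^{T}$, $\mathbf e^{T}\Gamma=\mathbf e^{T}+\mathbf b^{T}$ and $\bar u=1-i\,\mathbf e^{T}r^*\mathbf b$, we obtain
$$\mathbf b^{T}r\Lambda=u\,\mathbf e^{T}r-i\,\mathbf b^{T}r^2,\qquad \bar u\,\mathbf b^{T}r=\mathbf e^{T}r^*\Gamma-\mathbf e^{T}r .\tag{15}$$

Define $W:\mathbb C^N\to K_Q$ by $Wa=\mathbf b^{T}ra$. The second identity in (15) gives $\Pi(\bar u\,Wa)=-\mathbf e^{T}ra$. The first then gives
$$LWa=-i\,\mathbf b^{T}r^2a+u\,\mathbf e^{T}ra=W\Lambda a .$$
Moreover $\ell(Wa)=\mathbf b^{T}a$, and so
$$GWa=x\,Wa+\mathbf b^{T}a=WMa .$$

Let $\phi_j$ be the image under $W$ of the $j$-th coordinate vector. It is nonzero because $\ell(\phi_j)=1/\lambda_j$, and it satisfies $L\phi_j=\lambda_j\phi_j$. The $\phi_j$ thus form an orthogonal basis of $K_Q$, so $K_Q$ is $L$-invariant. By Lemma 4, $u\in\mathcal U_N$ and $\mathscr H=K_Q$. The eigenvalues of $L$ are therefore exactly the $\lambda_j$. Since $GW=WM$, the angles of $u$ are $\operatorname{Re}M_{jj}=\gamma_j$.

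### Step 3. The flow is linear

Let $u(t)=u_{\lambda,\gamma+2t\lambda}$, which defines a map in $C(\mathbb R;\mathcal Z)$. Its matrix is $M+2t\Lambda$. With $r=(M+2t\Lambda-x)^{-1}$ we have $\partial_tr=-2r\Lambda r$. The first identity in (15) gives
$$\partial_tu=-2i\,\mathbf b^{T}r\Lambda r\,\mathbf e=-2\,\mathbf b^{T}r^3\mathbf e-2iu\,\mathbf e^{T}r^2\mathbf e .$$
The first term on the right is $iu''$. The second identity in (15) gives
$$|u|^2=\bar u+i\,\mathbf e^{T}r^*\Gamma\mathbf e-i\,\mathbf e^{T}r\,\mathbf e,\qquad\text{so}\qquad\Pi\big((|u|^2)'\big)=-i\,\mathbf e^{T}r^2\mathbf e .$$
Thus $u(t)$ solves (1) for all $t\in\mathbb R$. By Theorem A, every solution with initial value $u_{\lambda,\gamma}$ coincides with it. By Step 2, $u(t)$ lies in $\mathcal U_N$ and has coordinates $(0,\lambda,\gamma+2t\lambda)$. ∎
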